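# Semi-classical Expansion of the Integrated Density of States up to the Ionization Threshold, for the Hydrogen Atom in a Uniform Magnetic Field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove an asymptotic formula for the number of bound states of hydrogen in a uniform magnetic field, at fixed magnetic quantum number and parity. It counts the levels without smoothing, and it holds uniformly from the ground state to the ionization threshold. The error is $o(h^{-1})$, where $h$ is the dimensionless Planck constant. Between the Thomas–Fermi term, of order $h^{-2}$, and the corrections of order $h^{-1}$ there is a term of order $h^{-3/2}$, given by a Hurwitz zeta function. As a consequence we obtain three terms of the quantum defect in a weak field.

---

The spectrum of hydrogen in a magnetic field is a standard testing ground for quantum chaos [1], and unfolding it requires the mean number of levels below a given energy. In scaled units, and without the constant Zeeman term, the Hamiltonian is

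$$H=-\frac{h^2}{2}\Delta+\frac{\rho^2}{8}-\frac1r ,\qquad r^2=\rho^2+z^2,$$

where $h^3=\gamma$ is the field in atomic units. We fix the magnetic quantum number $m$, which we may take nonnegative, and the parity $\pm$ in $z$. The eigenvalues accumulate at the threshold $h\nu$, where $\nu=(m+1)/2$ [2]. Let $N^\pm(\epsilon)$ be the number of eigenvalues below $E=h\nu-\epsilon$.

Kunz, Schüpbach and Dupertuis [3], whose $\delta$ is our $h$, gave a formal expansion of the smooth part of $N^++N^-$ in powers of $h$ at fixed $\epsilon>0$. Their comparison with computed levels left two things unexplained: a deviation near the threshold, and an offset for the even levels that had to be fitted. The rigorous results known to us concern other regimes. They give the leading behaviour at the threshold for a fixed field [4], sharp asymptotics for magnetic operators without reduction to fixed $m$ [5], or the leading term of the symmetry-reduced Weyl law for smooth potentials on compact manifolds [6]. The Rydberg series of the Landau channels were described by periodic orbit theory in [7].

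Our result is expressed through the functions

$$\mathcal A(\epsilon)=\frac1{2\pi}\int_0^\infty\!\!\!\int_0^\infty\Big(\frac1r-\frac{\rho^2}8-\epsilon\Big)_+d\rho\,dz,\qquad 
\mathcal B(\epsilon)=\frac1{4\pi}\int_0^\infty\Big[2\Big(\frac1\rho-\frac{\rho^2}8-\epsilon\Big)\Big]_+^{1/2}d\rho ,$$

and $A(\epsilon)=\mathcal A(\epsilon)+\sqrt{2\epsilon}$.

**Theorem.** *As $h\to0$, uniformly for all $\epsilon>0$,*

$$N^\pm(\epsilon)=\frac{A(\epsilon)}{h^2}+\frac{\zeta(\frac12,\epsilon/h)}{\sqrt2\,h^{3/2}}+\frac{-\nu A'(\epsilon)\pm\mathcal B(\epsilon)}{h}+o(h^{-1}),\tag{1}$$

*where $\zeta(s,a)$ is the Hurwitz zeta function.*

No hypothesis on the classical motion is needed. The range includes $\epsilon<h\nu$, where the classical energy surface is unbounded.

Hurwitz functions are familiar from sums over free Landau levels [8]. The difficulty here is that the channels are coupled. We cut the atom into an inner region, a sequence of slabs and a tail, with errors that can be summed. Sections I and II contain the tools, Sections III and IV treat the pieces, and Section V assembles them.

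## I. Counting eigenvalues piece by piece: a general method

For a potential $V(\rho,z)$, let $n[V]$ be the maximal dimension of a space of functions of angular momentum $m$ on which

$$q_V(\psi)=\int\frac{h^2}2|\nabla\psi|^2+\Big(\frac{\rho^2}8+V-E\Big)|\psi|^2$$

is negative. Potentials containing the nucleus are considered on $z>0$, with the Neumann $(+)$ or Dirichlet $(-)$ condition. All others are considered on the whole space. Thus $N^\pm=n[-1/r]$.

The first lemma uses the rotation by which operators are cut and pasted in relative index theory [9].

**Lemma 1.** *There are a constant $C_0$ and a function $\varphi\in C_c^\infty((1,4))$, $0\le\varphi\le1$, with the following property. Let $R\ge1$, $h\le\frac12$ and $\beta=C_0hR^{-3/2}\varphi(z/R)$. Suppose that $V_1=V_2\ge E-2/R$ for $R\le z\le4R$. Let $V_1',V_2'$ be obtained by exchanging the parts $z\ge2R$ of $V_1$ and $V_2$. Then*

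$$n[V_1'+\beta]+n[V_2'+\beta]\le n[V_1]+n[V_2]\le n[V_1'-\beta]+n[V_2'-\beta].$$

*Proof.* Let $\theta(z/R)$ increase smoothly from $0$ to $\pi/2$ on $2R\le z\le3R$. Choose $\chi\in C_c^\infty((1,4))$ with $0\le\chi\le1$ and $\chi=1$ on $[2,3]$, and take $\varphi=1$ on its support. Put $\kappa=hR^{-1/2}$ and $s=\kappa\chi(z/R)^2$.

Given a pair $\psi=(\psi_1,\psi_2)$, let $\tilde\psi$ be $1-s$ times its rotation by the angle $\theta$. This is a bijection between the form domains of the two direct sums, and

$$|\partial_z\tilde\psi|\le(1-s)|\partial_z\psi|+C\chi|\psi|/R.$$

The inequality $(a+b)^2\le(1+s)a^2+(1+1/s)b^2$ gives, on the support of $\chi$,

$$h^2|\partial_z\tilde\psi|^2\le h^2|\partial_z\psi|^2+ChR^{-3/2}|\psi|^2 .$$

The rest of the integrand is at least $-2|\psi|^2/R$ there, and it is multiplied by $(1-s)^2$. It therefore increases by at most $4hR^{-3/2}|\psi|^2$. Hence

$$(q_{V_1'-\beta}\oplus q_{V_2'-\beta})(\tilde\psi)\le(q_{V_1}\oplus q_{V_2})(\psi),$$

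which is the second inequality. Applying it to $V_1'+\beta$ and $V_2'+\beta$ gives the first. ∎

We use the semi-classical Weyl calculus and Egorov's theorem [10, 11], and the functional calculus in the following form. Let $P=\mathrm{Op}(p)$ be a Schrödinger operator with Planck constant $\hbar$, whose potential is smooth with bounded derivatives, apart from a possible harmonic term. Let $f$ be supported in a fixed compact interval below the values of the potential near infinity. Then

$$f(P)=\mathrm{Op}\big(f(p)+\hbar^2r_f\big),\tag{2}$$

and each Schwartz seminorm of $r_f$ is bounded by some $C\|f\|_{C^M}$. For fixed $f$, the symbol is supported in $\operatorname{supp}f(p)$ modulo $O(\hbar^\infty)$.

Fix a real even Schwartz function $\omega$ with $\hat\omega=1$ on $[-1,1]$ and $\hat\omega$ compactly supported, and put $\omega_\tau=\tau^{-1}\omega(\cdot/\tau)$. We take $\tau=h^d$, with $d>0$ so small that the finitely many losses $\tau^{-M}$ below are at most $h^{-1/10}$.

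Smoothing is removed by Esseen's inequality [12]. If $\Phi$ is bounded and nondecreasing, $\Psi$ has bounded variation and bounded derivative, and the two have the same limits at $\pm\infty$, then for every $S>0$

$$\sup|\Phi-\Psi|\le C\int_{-S}^S\big|\widehat{d\Phi}(s)-\widehat{d\Psi}(s)\big|\frac{ds}{|s|}+\frac CS\sup|\Psi'|.\tag{3}$$

The Fourier transforms are estimated by a standard commutator argument [5, 10]. Below, $\Pi$ projects on a symmetry sector. It commutes with the quantization of every symbol invariant under the symmetry group. Also, $\hbar$ lies between $h^2$ and $h$.

**Lemma 2.** *Let $P$ be invariant, and suppose that $U(t)=e^{-itP/\hbar}$ obeys Egorov's theorem for $|t|\le T$, with flow $\phi_t$. Let $a,b$ be invariant compactly supported symbols, with $a$ real. For times $\hbar\le|t|\le T$ such that $|a\circ\phi_t-a|\ge c|t|$ on $\operatorname{supp}b$, and for every $N$,*

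$$\operatorname{Tr}\Pi\,U(t)\mathrm{Op}(b)=O\big(h^{-4}(\hbar/|t|)^N\big).$$

*Proof.* With $Q=\mathrm{Op}(a)$ we have $[Q,U(t)]=tU(t)B_t$, where

$$B_t=\int_0^1U(-st)\tfrac i\hbar[P,Q]U(st)\,ds .$$

Its principal symbol $(a\circ\phi_t-a)/t$ is elliptic on $\operatorname{supp}b$. So $\mathrm{Op}(b)=B_tC_t+O(h^\infty)$, where $C_t$ has an invariant symbol supported in $\operatorname{supp}b$. By cyclicity the trace equals $t^{-1}\operatorname{Tr}\Pi U(t)[C_t,Q]$, up to $O(h^\infty)$. This is $\hbar/t$ times a trace of the original form. Iterate, and bound the last trace norm by $O(h^{-4})$, which suffices in dimensions at most four. ∎

## II. Parabolic coordinates and the trace at fixed angular momentum

Let $(u,v)\in\mathbb C^2=\mathbb R^4$, with momenta $(\xi,\eta)$. Map it to $\mathbb R^3$ by

$$X+iY=uv,\qquad z=\tfrac12(|u|^2-|v|^2).$$

This is the Kustaanheimo–Stiefel map [13], and $|u|^2,|v|^2$ are the parabolic coordinates of [3]. We have $2r=|u|^2+|v|^2$ and $\rho=|u||v|$.

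Let $V$ contain the nucleus and be extended evenly in $z$. Up to a constant factor, $q_V$ becomes the form of

$$P=-\frac{h^2}2\Delta+W,\qquad W=2r\Big(\frac{\rho^2}8+V-E\Big),\tag{4}$$

on the range of $\Pi=(\Pi_m\otimes\Pi_m)(1\pm\mathsf S)/2$. Here $\Pi_m$ projects on angular momentum $m$ in one plane, and $\mathsf S$ exchanges $u$ and $v$. Functions vanishing near the origin are a core for both forms. Hence $n[V]$ is the number of negative eigenvalues of $P$ in this sector. For $V=-1/r$ the potential $W$ is a polynomial.

Let $\mathcal G$ be the group generated by $O(2)\times O(2)$ and $\mathsf S$. Let $\Lambda\simeq\mathbb R^4$ be the subspace of phase space on which $u,\xi,v,\eta$ are all real. It is invariant under the flow. It meets each $\mathcal G$-orbit with zero angular momenta in one orbit of the group $\Gamma$, of order 8, generated by $(u,\xi)\mapsto-(u,\xi)$ and the exchange.

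We write $\|b\|$ for a Schwartz seminorm of sufficiently high order.

**Lemma 3.** *For an $O(2)$-invariant Schwartz symbol $b$ on $T^*\mathbb R^2$,*

$$\operatorname{Tr}\Pi_m\mathrm{Op}(b)=\frac1{4\pi h}\int_{\mathbb R^2}b\big((u,0),(\xi,0)\big)du\,d\xi-\frac m2b(0)+O(h\|b\|).\tag{5}$$

*For a $\mathcal G$-invariant Schwartz symbol $b(u,\xi,v,\eta)$ on $T^*\mathbb R^4$,*

$$\operatorname{Tr}\Pi\,\mathrm{Op}(b)=\frac1{32\pi^2h^2}\int_\Lambda b+\frac1{8\pi h}\int_{\mathbb R^2}\big[-m\,b(u,\xi,0,0)\pm b(u,\xi,u,\xi)\big]du\,d\xi+O(\|b\|).\tag{6}$$

*Proof.* Let $J=u\wedge\xi$ and $G(j)=\int b\,\delta(J-j)$. The Weyl symbol of the rotation by $\theta$ is $(1+t^2)e^{2itJ/h}$, where $t=\tan(\theta/2)$. Integrating against $e^{-im\theta}d\theta/2\pi$ gives

$$\operatorname{Tr}\Pi_m\mathrm{Op}(b)=\frac{h}{(2\pi h)^2}\int G(hs)\,w(ds),\qquad\int e^{-2its}w(ds)=\Big(\frac{1-it}{1+it}\Big)^m .$$

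Thus $w$ is the $m$-th convolution power of $4e^{-2s}\mathbf 1_{s>0}\,ds-\delta_0$. It is supported in $s\ge0$, decays exponentially, and has mass $1$ and first moment $m$.

In polar coordinates,

$$G(j)=2\pi\int_0^\infty K(u,j/u)\,du,\qquad K(u,t)=\int b\big((u,0),(\xi,t)\big)d\xi .$$

The function $K$ is even in each variable, so

$$K(u,t)-K(u,0)-K(0,t)+K(0,0)=O\big(\|b\|\min(1,u^2)\min(1,t^2)\big).$$

This remainder contributes $O(j^2\|b\|)$ to $G(j)$. Since $b(0,\cdot)$ is radial, an integration by parts gives

$$\int_0^\infty t^{-2}\big(K(0,t)-K(0,0)\big)dt=-\pi b(0).$$

Therefore $G(j)=G(0)-2\pi^2|j|\,b(0)+O(j^2\|b\|)$, which proves (5).

For (6), the part without $\mathsf S$ follows by applying (5) in each plane. For the part with $\mathsf S$, use $\operatorname{Tr}\mathsf S(B_1\otimes B_2)=\operatorname{Tr}B_1B_2$. By density of products, this part is the left side of (5) evaluated on the Moyal contraction of $b$ in its two arguments. That contraction is $b(w,w)+O(h)$ in the Schwartz space. ∎

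Let $p$ be the symbol of (4), and suppose that $V=-1/r$ on $z=0$. For $b=\mathbf 1_{p<0}$, a change of variables turns the explicit terms of (6) into

$$\mathcal W[V]=\frac{\mathcal V[V]}{h^2}-\frac m{2\pi h}\int_0^\infty\big[2(E-V(0,z))\big]_+^{1/2}dz\pm\frac{\mathcal B(-E)}h,\tag{7}$$

where

$$\mathcal V[V]=\frac1{2\pi}\iint\Big(E-\frac{\rho^2}8-V\Big)_+d\rho\,dz .$$

## III. The inner region

We first show that closed orbits are rare. The alternative for analytic flows used in the proof is classical [14]. What has to be done is to exclude the totally periodic case at every energy.

**Lemma 4.** *For every $E\le0$, the periodic points of*

$$p=\tfrac12(\xi^2+\eta^2)-E(u^2+v^2)+\tfrac18u^2v^2(u^2+v^2)-2$$

*form a null set in $M=\{p=0\}\subset\Lambda$.*

*Proof.* Radial projection identifies $M$ with $S^3$, with four points removed if $E=0$. So $M$ is connected. The form $\alpha=\frac12(\xi\,du-u\,d\xi+\eta\,dv-v\,d\eta)$ satisfies $\alpha(H_p)\ge2$ on $M$. The field $X=H_p/\alpha(H_p)$ therefore has a complete analytic flow $\psi_t$, which preserves $\alpha|_M$.

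Near a solution $(w,t)$ of $\psi_tw=w$ with $t>0$, the implicit function theorem confines all solutions to an analytic graph $t=t(w)$. Countably many such graphs suffice.

Suppose the periodic points have positive measure. On one of these graphs, $\psi_{t(w)}w=w$ then holds on a set of positive measure, hence identically. Differentiating and applying $\alpha$ gives $dt=0$. By analytic continuation, $\psi_{t_*}$ is the identity on $M$ for some $t_*>0$.

For $E=0$ this is impossible, because the orbit $v=\eta=0$ is unbounded.

For $E<0$, the complement in $M$ of the circle $u=\xi=0$ is connected and invariant. The winding number of $u+i\xi$ during the time $t_*$ is therefore constant on it. This set contains the orbit $v=\eta=0$ and the orbit $(u,\xi)=(v,\eta)$. Each winds once, in the same sense, in its primitive period. Their primitive periods for $X$, which are their actions, must then be equal. But these actions are the areas of

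$$\{\xi^2/2+|E|u^2\le2\}\quad\text{and}\quad\{\xi^2/2+|E|u^2+u^6/32\le2\},$$

and the second is strictly smaller. ∎

The next proposition adapts the argument of Duistermaat and Guillemin [15], in its semi-classical form [16], to our sector.

**Proposition 5.** *Let $W_h$ be smooth $\mathcal G$-invariant potentials with $W_h\ge1$ outside a fixed compact set. Suppose that $W_h\to W$ in $C^\infty_{\rm loc}$ and that $0$ is a regular value of $W$. Let $M\subset\Lambda$ be the zero energy surface of the limit, and $|M|$ its Liouville measure. Suppose that the points of $M$ that return to their own $\Gamma$-orbit at some time in $(0,T]$ form a null set.*

*Then the number $n$ of negative eigenvalues in the range of $\Pi$ satisfies*

$$\limsup_{h\to0}\,h\,|n-\mathcal W|\le C|M|/T .$$

*Here $\mathcal W$ denotes the explicit terms of (6) for $b=\mathbf 1_{p<0}$, computed with $W_h$, and $C$ is an absolute constant.*

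*Proof.* **Truncation.** Replace $W_h$ by a smooth function $\tilde W$ of $W_h$ such that $\tilde W=W_h$ where $W_h\le\frac12$, $\frac12\le\tilde W\le W_h$ elsewhere, and $\tilde W=\frac34$ where $W_h\ge1$. By the IMS localization formula, $n$ lies between the counts for $\tilde W+Ch^2$ and for $\tilde W$. This shift changes $\mathcal W$ by $o(h^{-1})$. We may thus assume that the potential is constant at infinity.

**Dynamics.** Let $Z=\mathcal GM$. At $w\in M$ the vector $H_p$ is nonzero, fixed by the stabilizer of $w$, and orthogonal to $\mathcal Gw$. By the slice theorem there is an invariant function $a$ with $H_pa(w)\ne0$. By compactness, there is $t_0>0$ such that the hypothesis of Lemma 2 holds locally near $Z$ for $|t|\le t_0$.

The set $K\subset Z$ of points that return to their $\mathcal G$-orbit at a time in $(0,T]$ is therefore compact, and $K\cap M$ is null. Given $\varepsilon_1>0$, choose real invariant symbols with

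$$q_0^2+q_1^2=1,\qquad q_1=0\text{ near }K,\qquad\int_Mq_0^2<\varepsilon_1,$$

and $q_0$ compactly supported. Invariant functions separate orbits. So near $Z\cap\operatorname{supp}q_1$ the hypothesis of Lemma 2 holds locally in $(w,t)$ for all $|t|\le T$. These conditions are open, and they persist for $W_h$.

**Spectral measures.** Take $0\le f\le1$, equal to $1$ near $0$ and with small support. With $(\lambda_j,\psi_j)$ the eigenpairs in the sector, put

$$\mu_i=\sum_jf(\lambda_j)\,\|\mathrm{Op}(q_i)\psi_j\|^2\,\delta_{\lambda_j},\qquad i=0,1.$$

Symbols supported away from zero angular momenta contribute $O(h^\infty)$ to traces. Indeed, the angular momenta equal $hm$ on the range of $\Pi$, and on such supports one of them is elliptic. A partition of unity and Lemma 2 now give

$$\hat\mu_i(s)=O(h^{-4}|s|^{-N})\quad\text{for }1\le|s|\le T_i/h,\qquad T_0=t_0,\quad T_1=T.$$

By (2) and (6), if the support of $f$ is small enough,

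$$\sup|\mu_i*\omega_\tau|\le Ch^{-2}\Big(\int_Mq_i^2+\varepsilon_1+o(1)\Big).$$

Apply (3) to the distribution functions of $\mu_i$ and $\mu_i*\omega_\tau$, with $S=T_i/h$. The integrand vanishes for $|s|\le1/\tau$, so the integral is $O(h^\infty)$. Since $\mathrm{Op}(q_0)^2+\mathrm{Op}(q_1)^2=1+O(h^2)$, we obtain

$$\limsup h\,|n-\operatorname{Tr}\Pi F(P)|\le C(|M|+\varepsilon_1)/T+2C\varepsilon_1/t_0,$$

where

$$F(\lambda)=(1-f(\lambda))\mathbf 1_{\lambda<0}+f(\lambda)\int_{-\infty}^{-\lambda}\omega_\tau .$$

**Evaluation.** Cut $F$ off below the spectrum and apply (2) and (6), with error $O(\tau^{-M})$. In the integral over $\Lambda$, replacing $F$ by $\mathbf 1_{\lambda<0}$ costs $O(\tau^\infty)$. This is because the volume of $\{p<\lambda\}$ is smooth near $\lambda=0$ and the higher moments of $\omega$ vanish. In the other two integrals the replacement costs $o(1)$, by dominated convergence. Finally let $\varepsilon_1\to0$. ∎

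## IV. The Landau channels

For $z>0$ write $-1/r=-1/z+D$, so that $0\le D\le\rho^2/(2z^3)$. To close off the slabs, fix the following smooth functions.

- $U_-$ equals $1$ for $x\le0$ and $-1/x$ for $x\ge\frac12$. Its only critical point in $\{U_-<1\}$ is a nondegenerate minimum.
- $U_+\ge-1/x$ equals $-1/x$ for $0<x\le4$ and $1$ for $x\ge6$, with $U_+'>0$ on $(0,6)$.
- $g_\pm$ take values in $[0,1]$. The function $g_-$ is $0$ for $x\le\frac34$ and $1$ for $x\ge1$. The function $g_+$ is $1$ for $x\le4$ and $0$ for $x\ge5$.

Let $L$ be large and $L_j=4^jL$. Let $J$ be the largest index with $L_J\le h^{-1/3}$. Define $V_{j,l}$ to be $-1/r$, except that

$$V_{j,l}=\begin{cases}L_j^{-1}U_-(z/L_j)+g_-(z/L_j)D,&z\le L_j,\\[2pt] L_l^{-1}U_+(z/L_l)+g_+(z/L_l)D,&z\ge4L_l.\end{cases}$$

The index $j=-1$ means that the nucleus is kept, and $l=\infty$ means that the tail is kept. Let $\beta_j$ be the function of Lemma 1 for $R=L_j$.

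For $j\ge0$, let $V^\circ_{j,l}$ be the potential obtained by deleting $D$ everywhere. It depends only on $z$. Put

$$\Delta[V]=\frac1{2\pi}\iint\Big[\Big(E-\frac{\rho^2}8-V\Big)_+-\Big(E-\frac{\rho^2}8-V^\circ\Big)_+\Big]d\rho\,dz .$$

The transverse oscillator has eigenvalues $h(i+\nu)$, $i\ge0$. So $n[V^\circ]$ is a sum of one-dimensional counts at the energies $-(\epsilon+ih)$. Only $O(1/(hL_j))$ channels contribute to $n[V^\circ_{j,l}]$.

In this section all constants are independent of $L$, $j$, $h$ and $\epsilon>0$, for $L$ large and $h$ small.

**Proposition 6.** *Let $V=V_{j,j}$ with $0\le j\le J$, or $V=V_{j-1,j}$ with $1\le j\le J$. If $|\beta|\le9C_0hL_j^{-3/2}$, then*

$$n[V+\beta]-n[V^\circ]=\frac{\Delta[V]}{h^2}+O\Big(\frac1{hL_j}\Big),\qquad n[V^\circ+\beta]-n[V^\circ]=O\Big(\frac1{hL_j}\Big).$$

*Proof.* **Scaling.** Put $R=L_j$, $z=Rx$, and $\rho=R^{-1/2}|y|$ with $y\in\mathbb R^2$. After multiplication by $R$, the operators for $V^\circ$ and $V$ become the cases $\theta=0$ and $\theta=1$ of

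$$P_\theta=-\frac{\kappa^2}2\partial_x^2-\frac{k^2}2\Delta_y+\frac{|y|^2}8+U(x)+\theta g(x)D_R(x,y),$$

where

$$\kappa=hR^{-1/2},\qquad k=hR,\qquad D_R=\frac1x-\big(x^2+R^{-3}|y|^2\big)^{-1/2}.$$

Here $U$ is one of two fixed single wells, and $U'\ge c$ near $\operatorname{supp}g$. The energy becomes $RE\le\frac12$, and $\beta$ becomes a perturbation of size $O(\kappa)$.

We quantize with $\kappa$ in $x$ and with $k$ in $y$. Then (2) holds with $\hbar=k$. Note that $k\le h^{2/3}$.

Let $0\le f\le1$ be a cutoff supported below $\frac34$ and equal to $1$ from the bottom of the spectrum up to $\frac23$. Let $\mu_\theta=\sum f(\lambda_i)\delta_{\lambda_i}$, summed over the eigenvalues of $P_\theta$ with angular momentum $m$. Let $\Phi_\theta$ be its distribution function.

**The separable operator.** The Bohr–Sommerfeld rule holds uniformly down to a nondegenerate minimum [17]. It implies that each channel has $O(1)$ eigenvalues in any interval of length $\kappa$ below $\frac34$. There are $O(1/k)$ channels. Hence $\mu_0$ gives mass $O(1/k)$ to every such interval. This proves the second assertion, and also

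$$\Phi_0-\Phi_0*\omega_\kappa=O(1/k),\qquad\mu_0*\omega_\kappa=O(1/(k\kappa)).\tag{8}$$

**Propagation.** Consider $e^{-itP_\theta/\kappa}$. In its classical flow, the transverse components of the Hamiltonian field are multiplied by $k/\kappa=R^{3/2}$.

The oscillator part is quadratic. Its commutator with any Weyl operator is given exactly by the Poisson bracket, and its flow is a bounded linear map. Each $y$-derivative of $D_R$ carries a factor $R^{-3/2}=\kappa/k$. After conjugation by the oscillator flow, the vector field and the remainders in the commutator expansion are therefore bounded uniformly in $R$. So the usual proof of Egorov's theorem is uniform for $|t|\le1$.

For bounded $y$ we have $\partial_x(gD_R)=O(R^{-3})$. Thus $\partial_xp_\theta\ge c/2$ near $\operatorname{supp}g$ in the region $p_\theta\le1$. Let $a$ be the momentum $\xi$ conjugate to $x$, multiplied by a cutoff function of $p_\theta$ equal to $1$ on this region. Then $|a\circ\phi_t-a|\ge c|t|/2$ over $\operatorname{supp}g$ for $|t|\le t_0$, with a fixed $t_0\le1$. On this region commutators with $\mathrm{Op}(a)$ are $O(\kappa)$, so Lemma 2 applies with $\hbar=\kappa$. It gives

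$$\hat\mu_1(s)-\hat\mu_0(s)=\int_0^1\operatorname{Tr}\Pi_m\,gD_R\,(f'-isf)(P_\theta)\,e^{-isP_\theta}\,d\theta=O(h^{-4}|s|^{-N})\tag{9}$$

for $1\le|s|\le t_0/\kappa$. The point of this formula is that it involves only the support of $g$, and not the bottom of the well.

**The smoothed difference.** Put

$$\Delta_R(\lambda)=-\frac1{(2\pi)^2}\int_0^1d\theta\int_{y>0}gD_R\,\delta(p_\theta-\lambda)\,dx\,d\xi\,dy\,d\eta ,$$

where $y$ and its momentum $\eta$ are now scalars. This is the difference of the two phase space volumes, so $\Delta_R(RE)/(k\kappa)=\Delta[V]/h^2$. Since $\partial_xp_\theta\ge c/2$, the function $\Delta_R$ is smooth for $\lambda\le\frac34$, uniformly in $R$.

Apply (2), and then (5) in the variable $y$. The terms evaluated at $y=0$ cancel between $P_1$ and $P_0$, because $D_R(x,0)=0$. We obtain

$$(\Phi_1-\Phi_0)*\omega_\tau(\lambda)=\frac1{k\kappa}\int_{-\infty}^\lambda f\,\Delta_R'+O\Big(\frac k\kappa\tau^{-M}\Big),\tag{10}$$

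and the corresponding formula for the derivative in $\lambda$. The error is $O(1/k)$, since $k^2/\kappa=hR^{5/2}\le h^{1/6}$.

**Removing the smoothing.** Apply (3) with

$$\Phi=\Phi_1,\qquad\Psi=\Phi_0*\omega_\kappa+(\Phi_1-\Phi_0)*\omega_\tau,\qquad S=t_0/\kappa .$$

For $|s|\le S$ the difference of Fourier transforms is $(\hat\mu_1-\hat\mu_0)(s)(1-\hat\omega(\tau s))$. It is $O(h^\infty)$ by (9). By (8) and (10), $\Psi'=O(1/(k\kappa))$. Hence

$$\Phi_1(\lambda)-\Phi_0(\lambda)=\frac{\Delta_R(\lambda)}{k\kappa}+O(1/k),\qquad\lambda\le\tfrac23 .$$

Shifting $\lambda$ by $O(\kappa)$ changes $\Phi_0$ and $\Delta_R/(k\kappa)$ by $O(1/k)$. By min–max, this accounts for $\beta$. ∎

For the tail we need a one-dimensional estimate. Let $V$ be $-1/z$ with $a\ge1$, or $L^{-1}U_+(z/L)$ with $a=L$. The number of Dirichlet eigenvalues of $-\frac{h^2}2\partial_z^2+V$ on $(a,\infty)$ below $-\epsilon$ is

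$$\frac1{\pi h}\int_a^\infty\big[2(-\epsilon-V)\big]_+^{1/2}dz+O(1),\tag{11}$$

uniformly for $\epsilon>0$.

To see this, use Liouville's transformation and the Prüfer angle. On an interval where $Q>0$, the number of zeros of a solution of $\psi''+Q\psi=0$ differs from $\pi^{-1}\int\sqrt Q$ by at most $1+\int|Q^{-1/4}(Q^{-1/4})''|$.

For the Coulomb potential we may assume $\epsilon a<1$. Put $x=\epsilon z$ and $\hbar=h\sqrt\epsilon$. On $\epsilon a<x<1-\hbar^{2/3}$ the last integral is at most

$$C\hbar\int\big(x^{-3/2}+(1-x)^{-5/2}\big)dx=O(1).$$

By Sturm comparison the rest of the line carries $O(1)$ zeros, and it contributes $O(1)$ to the first term of (11). The second potential is treated in the same way, with $x=z/L$ and $\hbar=hL^{-1/2}$, since its turning point is uniformly simple.

We also recall that, in one dimension, adding a Dirichlet condition at a point changes a count by at most one.

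**Proposition 7.** *The numbers $n[V_{J,\infty}\pm\beta_J]$ and $n[V^\circ_{J,\infty}\pm\beta_J]$ differ from $n[V^\circ_{J,\infty}]$ by $O(h^{-5/6})$. Moreover, $h^{-2}\Delta[V_{J,\infty}]=O(h^{-5/6})$.*

*Proof.* Put $R=L_J$, which is of order $h^{-1/3}$. As forms, $0\le D\le4z^{-3}H_\perp$, where $H_\perp$ is the transverse oscillator. So each operator lies between two operators that are diagonal in the channels.

Only $O(h^{-2/3})$ channels contribute, and in them $H_\perp=O(1/R)$. In each one the perturbation is supported in $z>R/2$ and is bounded by $cz^{-2}$, with $c=O(h^{2/3})$.

Cut at $z=R/2$. To the right of this point,

$$-\frac1{z-2c}\le-\frac1z\pm\frac c{z^2}\le-\frac1{z+2c}.$$

The count there lies between the Coulomb counts on $(R/2\pm2c,\infty)$. By (11), these differ by $O(1+cR^{-1/2}/h)=O(h^{-1/6})$. Summing over the channels gives the first claim.

The integrand of $\Delta$ is supported where $\rho^2\le C/R$ and $z\ge R/2$, and it is bounded by $D$. Thus $\Delta=O(R^{-7/2})=O(h^{7/6})$. ∎

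## V. The integrated density of states of the hydrogen atom

### The coefficients

In polar coordinates, for $0<\operatorname{Re}s<1$,

$$\int_0^\infty\epsilon^{s-1}\mathcal A(\epsilon)\,d\epsilon=\frac{2^{-s}}{6\pi s(s+1)}\,B\Big(\frac{1+2s}6,\frac12\Big)B\Big(\frac{1-s}3,s+2\Big),$$

where $B$ is Euler's beta function. The right side decays exponentially on vertical lines. By Mellin inversion, $\mathcal A$ is smooth on $(0,\infty)$, with derivatives bounded away from $0$.

Moving the contour past the poles $s=0,-\frac12,-1$ gives

$$\mathcal A(\epsilon)=a_0-\sqrt{2\epsilon}+a_1\epsilon+O(\epsilon^{3/2}),$$

and this expansion may be differentiated. Thus $A\in C^1([0,\infty))$, with

$$a_0=A(0)=\frac{3\,\Gamma(1/6)}{8\sqrt\pi\,\Gamma(2/3)}\approx0.870,\qquad a_1=A'(0)=\frac{3\,\Gamma(5/6)}{\sqrt\pi\,\Gamma(1/3)}\approx0.713 .$$

The substitution $\rho=2t^{1/3}$ gives $\mathcal B(0)=B(\frac16,\frac32)/6\pi=a_0/3$.

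To prove the Theorem, it suffices to prove (1) along sequences with $h\to0$ and $\epsilon\to\epsilon_*\in[0,\infty]$.

### Away from the threshold: $\epsilon_*>0$

We have $\zeta(\frac12,a)=-2a^{1/2}+\frac12a^{-1/2}+O(a^{-3/2})$ as $a\to\infty$. With a Taylor expansion of $\mathcal A$, this shows that the right side of (1) equals

$$\mathcal W[-1/r]=\frac{\mathcal A(|E|)}{h^2}-\frac m{2h\sqrt{2|E|}}\pm\frac{\mathcal B(|E|)}h\tag{12}$$

up to $o(h^{-1})$.

If $\epsilon_*<\infty$, Lemma 4 allows every $T$ in Proposition 5, and (1) follows.

If $\epsilon_*=\infty$, rescale $(u,v)$ by $|E|^{-1/2}$ in (4). The Planck constant becomes $h'=h|E|^{1/2}$, and the potential tends to $|u|^2+|v|^2-2$. Along subsequences with $h'\to0$, Proposition 5 with small $T$ gives the error $O(1/h')=o(h^{-1})$. Along subsequences with $h'$ bounded below, dropping $\rho^2/8$ shows that $N^\pm$ and all terms of (12) are $O(1)$.

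### At the threshold: $\epsilon_*=0$

Fix $L$ large. Constants in $O(\cdot)$ are independent of $L$, while the terms $o(\cdot)$ may depend on it.

**Step 1: cutting.** Apply Lemma 1 successively for $R=L_0,\dots,L_J$ to the pairs $V_{j-1,\infty}+\varsigma\beta_{j-1}$ and $V_{j,j}$, where $\beta_{-1}=0$ and $\varsigma=\pm1$. It shows that $N^\pm$ lies between the two values of

$$\sum_{j=0}^J\Big(n[V_{j-1,j}+\varsigma(\beta_{j-1}+\beta_j)]-n[V_{j,j}]\Big)+n[V_{J,\infty}+\varsigma\beta_J].$$

Likewise, $n[V^\circ_{0,\infty}]$ lies between the two corresponding expressions for $V^\circ$, with the sum starting at $j=1$.

Compare the two term by term, using Propositions 6 and 7. The errors $1/(hL_j)$ form a geometric series. The quantities $\Delta$ add up exactly, being integrals over $z$ of local expressions. Up to $O(1/(hL))+O(h^{-5/6})$, therefore, $N^\pm$ lies between the two values of

$$n[V_{-1,0}+\varsigma\beta_0]+\Big(n[V^\circ_{0,\infty}]-n[V^\circ_{0,0}]\Big)+\frac{\Delta[V_{0,\infty}]-\Delta[V_{0,0}]}{h^2}.\tag{13}$$

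**Step 2: the inner region.** We apply Proposition 5 to the first term of (13). The limiting potential is (4) with $V=V_{-1,0}$ and $E=0$.

In the allowed region we have $\rho^2\le16/r$ and $0\le-W\le4$. There, $\partial_zV>0$ for $z>0$ when $L$ is large, and $\rho^2/8+V$ increases radially for $|z|\le4L$. Hence $0$ is a regular value of $W$. Moreover

$$|M|=2\pi\operatorname{Area}\{W<0\}\le C\iint_{\rho^2\le16/r}\frac{d\rho\,dz}r\le C.$$

The speed in the $(u,v)$-plane is bounded. So an arc of duration at most $T=c\sqrt L$ that meets $|z|\ge4L$ cannot reach $z=0$. On such an arc the $\Gamma$-invariant function $\operatorname{sgn}(z)p_z$ is strictly decreasing, and the arc cannot return to its $\Gamma$-orbit. Every returning arc thus lies on a periodic orbit of the Hamiltonian of Lemma 4 with $E=0$. These form a null set.

Put

$$I(\epsilon)=(2\epsilon)^{-1/2},\qquad I_L(\epsilon)=\frac1\pi\int_0^\infty\big[2(-\epsilon-L^{-1}U_+(z/L))\big]_+^{1/2}dz .$$

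The function $I_L$ is smooth on $[0,\infty)$, and it equals $I$ for $\epsilon\ge1/(4L)$.

The perturbation $\beta_0$ has size $O(hL^{-3/2})$ on an allowed area $O(L^{1/2})$. It changes $\mathcal V$ by $O(h/L)$. Proposition 5 and (7) now give

$$n[V_{-1,0}+\varsigma\beta_0]=\frac{\mathcal V[V_{-1,0}]}{h^2}-\frac{mI_L(0)}{2h}\pm\frac{\mathcal B(0)}h+O\Big(\frac1{h\sqrt L}\Big)+o(h^{-1}).\tag{14}$$

**Step 3: the channels.** In each channel, cut at $z=L$. The left parts of $V^\circ_{0,\infty}$ and $V^\circ_{0,0}$ coincide. By (11),

$$n[V^\circ_{0,\infty}]-n[V^\circ_{0,0}]=\frac1h\sum_{i\ge0}(I-I_L)(\epsilon+ih)+O\Big(\frac1{hL}\Big).$$

Truncate the sum at $i<i_*$. The sum of $I$ is exactly

$$(2h)^{-1/2}\big[\zeta(\tfrac12,\epsilon/h)-\zeta(\tfrac12,\epsilon/h+i_*)\big].$$

To the sum of $I_L$ apply the Euler–Maclaurin formula, and then let $i_*\to\infty$. The result is

$$\frac1h\sum_{i\ge0}(I-I_L)(\epsilon+ih)=\frac{\zeta(\frac12,\epsilon/h)}{\sqrt2\,h^{3/2}}+\frac1{h^2}\Big[\sqrt{2\epsilon}+\int_\epsilon^\infty(I-I_L)\Big]-\frac{I_L(0)}{2h}+o(h^{-1}).\tag{15}$$

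**Step 4: the volumes.** Consider, as a function of the energy,

$$Y(E)=\mathcal V[V_{-1,0}]+\Delta[V_{0,\infty}]-\Delta[V_{0,0}].$$

It is $C^1$ near $E=0$. Indeed, its derivative is a combination of areas of allowed regions. For large $z$, the allowed radii for $V_{0,\infty}$ and $V^\circ_{0,\infty}$ differ by $O(z^{-3})$, so dominated convergence applies.

At a negative energy $-\epsilon$ all volumes are finite. Then

$$\mathcal V[V_{-1,0}]+\mathcal V[V_{0,\infty}]-\mathcal V[V_{0,0}]=\mathcal A(\epsilon),$$

and integration over $\rho$ gives

$$\mathcal V[V^\circ_{0,\infty}]-\mathcal V[V^\circ_{0,0}]=\int_\epsilon^\infty(I-I_L).$$

Hence

$$Y(-\epsilon)+\sqrt{2\epsilon}+\int_\epsilon^\infty(I-I_L)=A(\epsilon).$$

Differentiating and letting $\epsilon\to0$ gives $Y'(0)=I_L(0)-A'(0)$. Therefore, at $E=h\nu-\epsilon$,

$$Y(E)+\sqrt{2\epsilon}+\int_\epsilon^\infty(I-I_L)=A(\epsilon)+h\nu\big(I_L(0)-A'(0)\big)+o(h).\tag{16}$$

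Insert (14)–(16) into (13). The coefficient of $I_L(0)/h$ is $\nu-\frac m2-\frac12=0$, so the artificial wall drops out. What remains is the right side of (1), with error $O(h^{-1}L^{-1/2})+o(h^{-1})$. Letting $h\to0$ and then $L\to\infty$ proves the Theorem. ∎

### The quantum defect

Let $h\nu-\epsilon_k$ be the $k$-th eigenvalue of parity $\pm$. Since (1) is uniform and its explicit terms are continuous in $\epsilon$, their value at $\epsilon_k$ is $k+o(h^{-1})$, uniformly in $k$.

In atomic units the binding energy of this level is $h^2\epsilon_k$. Write it as $1/[2(k-\mu_k^\pm)^2]$, which defines the quantum defect $\mu_k^\pm$. Using $\zeta(\frac12,a)=a^{-1/2}+\zeta(\frac12)+O(a)$, we obtain the following.

**Corollary.** *As $\gamma\to0$, uniformly over the levels with binding energy $o(\gamma^{7/6})$,*

$$\mu_k^\pm=a_0\gamma^{-2/3}+\frac{\zeta(1/2)}{\sqrt2}\,\gamma^{-1/2}+\Big(\pm\frac{a_0}3-\frac{m+1}2a_1\Big)\gamma^{-1/3}+o(\gamma^{-1/3}).$$

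## VI. Comparison with the expansion at fixed energy

For fixed $\epsilon>0$, the Theorem gives

$$N^++N^-=\frac{2\mathcal A(\epsilon)}{h^2}-\frac1h\Big(2\nu\mathcal A'(\epsilon)+\frac m{\sqrt{2\epsilon}}\Big)+o(h^{-1}).$$

For $m=0$ these are the first two terms of the general formula in Section IV of [3], now proved for the exact staircase. For $m\ne0$, the first-order coefficient in [3] contains an additional term proportional to $|m|\sqrt{2\epsilon}$. It comes from a factor $e^{-4|m|\theta}$ in the propagator used there, and the Theorem shows that it must be removed.

Formula (1) also bears on the two features left open in [3].

First, the even levels are displaced from half the total count by $\mathcal B(\epsilon)/h$. This supplies a value for an offset that was treated there as a free parameter. For their field $\gamma=10^{-4}$, we have $\mathcal B(0)/h\approx6$, which is of the size of their fitted values.

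Second, an expansion in integer powers of $h$ cannot remain valid when $\epsilon$ is of order $h$. In that range the number of contributing Landau channels is still large, but the lowest ones must be summed individually, and this produces the term of order $h^{-3/2}$. At the threshold and for $\gamma=10^{-4}$, the first two terms of the quantum defect are about $404$ and $-103$.

We have kept $m$ fixed, and the proof gives no rate for the remainder $o(h^{-1})$. The term of order $h^0$ proposed in [3] concerns the smoothed count only. It lies below this remainder and has not been examined here.

## References

[1] H. Friedrich and D. Wintgen, Phys. Rep. **183**, 37 (1989).

[2] J. Avron, I. Herbst and B. Simon, Commun. Math. Phys. **79**, 529 (1981).

[3] H. Kunz, T. Schüpbach and M.-A. Dupertuis, arXiv:nlin/0611057.

[4] H. Tamura, Osaka J. Math. **25**, 633 (1988).

[5] V. Ivrii, *Microlocal Analysis, Sharp Spectral Asymptotics and Applications* (Springer, 2019); see also arXiv:1610.01824.

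[6] B. Küster and P. Ramacher, arXiv:1508.03540.

[7] G. Tanner, K. T. Hansen and J. Main, Nonlinearity **9**, 1641 (1996).

[8] C. O. Dib and O. R. Espinosa, arXiv:math-ph/0012010.

[9] U. Bunke, Math. Ann. **303**, 241 (1995).

[10] M. Dimassi and J. Sjöstrand, *Spectral Asymptotics in the Semi-Classical Limit* (Cambridge University Press, 1999).

[11] M. Zworski, *Semiclassical Analysis* (American Mathematical Society, 2012).

[12] V. V. Petrov, *Sums of Independent Random Variables* (Springer, 1975), Chap. V.

[13] P. Kustaanheimo and E. Stiefel, J. Reine Angew. Math. **218**, 204 (1965). For its use in semi-classical analysis see C. Gérard and A. Knauf, Commun. Math. Phys. **143**, 17 (1991).

[14] Yu. Safarov and D. Vassiliev, *The Asymptotic Distribution of Eigenvalues of Partial Differential Operators* (American Mathematical Society, 1997).

[15] J. J. Duistermaat and V. Guillemin, Invent. Math. **29**, 39 (1975).

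[16] V. Petkov and D. Robert, Commun. Partial Differ. Equ. **10**, 365 (1985).

[17] B. Helffer and D. Robert, Ann. Inst. H. Poincaré Phys. Théor. **41**, 291 (1984).
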